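\documentclass[letterpaper,leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand\theenumi{\roman{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rE}{\textsc{e}}
\newcommand{\rI}{\textsc{i}}
\newcommand{\rX}{\textsc{x}}
\newcommand{\rY}{\textsc{y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
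\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On the Dynamical Universality of Liley's Mean Field Model of the Electroencephalogram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how complicated the long-term behavior of Liley's mean field model of the electroencephalogram can be. It is proved that the model is dynamically universal for a nonempty open set of biophysical parameter values and constant subcortical inputs. That is, every smooth flow on every closed manifold occurs, up to an arbitrarily small $C^r$ error and a constant change of the time scale, on an exponentially attracting invariant manifold. The equations, the parameters, the input, and the domain are fixed in advance, and only the initial state depends on the flow to be reproduced. Consequently, all hyperbolic attractors, of all dimensions, coexist in the biophysically plausible phase space of one system, and the stable recurrent dynamics of that system has no finite-dimensional description. It is also shown that solutions with smooth initial values follow the prescribed dynamics for all time, outside a set of small area. The proof stores the flow in a finely mixed discontinuous pattern of the local states of the cortex.
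\end{abstract}

\section{Introduction}

The electrical activity recorded in an electroencephalogram (EEG) is produced by far too many neurons to be modeled cell by cell. Following Wilson and Cowan \cite{WC}, it is commonly described by mean field models, in which the cortex is a continuum of interacting excitatory and inhibitory populations. Such a model is an infinite-dimensional dynamical system, and a basic question is whether finitely many degrees of freedom suffice to describe its long-term behavior. For many dissipative equations they do. There is a compact global attractor, its dimension is finite, and sometimes it lies on an inertial manifold \cite{Temam}. Conditions for an inertial manifold have recently been given for a class of dissipative neural fields \cite{RZ}.

The model of Liley, Cadusch, and Dafilis \cite{Liley} couples a system of ordinary differential equations at each point of the cortex to two damped wave equations. Numerical studies of its space-homogeneous reductions have found several kinds of chaos \cite{DLC,VL,DFCL}. The rigorous study of the full model was begun by Shirani, Haddad, and de la Llave \cite{SHL}, who treated well-posedness, nonnegativity, and absorbing sets. Using a construction of Efendiev and Zelik \cite{EZ}, they showed that for some biophysical parameter values the model has a noncompact set of discontinuous equilibria, and hence no compact global attractor. They ended with the suggestion that this loss of compactness could account for the diversity of behaviors seen in computations.

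These results, like related results for reaction-diffusion-ODE systems \cite{EZ,CKMS}, exhibit a large set of \emph{stationary} states. They leave open whether the motion near these states can be complicated, and whether the dimension of the stable recurrent dynamics is bounded. To our knowledge, not even one chaotic attractor of the model has been established rigorously.

The purpose of this paper is to show that the model can reproduce all finite-dimensional dynamics at once. Our main result, Theorem \ref{th:Main}, gives a nonempty open set of parameter values in the biophysical range, with inputs that are constant in space and time, for which the following holds. \emph{Every smooth vector field on every closed manifold is approximated in $C^r$, for any $r$ and after a rescaling of time, by the restriction of the model to an exponentially attracting invariant manifold.} The parameters do not depend on the manifold, the vector field, or the accuracy. The manifolds lie near discontinuous patterns of the kind that destroy compactness in \cite{SHL}. For these parameter values, the theorem thus confirms the suggestion made there in a strong form.

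The realization of vector fields in evolution equations goes back to Pol\'a\v{c}ik; see \cite{Pol,DP,PR}. Vakulenko \cite{Vak} obtained attracting realizations in neural networks and reaction-diffusion systems. In these works the nonlinearity, the coefficients, or the domain are chosen after the vector field. The work closest to ours is \cite{VSRG}, where the dynamics of a specially designed system is stored in the initial value of a transported component. The small parameters of that system are still adjusted to the target. Here the equation is a given one, and nothing in it is adjusted.

The proof places a small fraction of the cortical columns near two saddle-node states, which respond to corticocortical input with opposite signs. The remaining columns rest in two stable states, finely mixed so as to hold the input at its critical level. The critical columns occupy nested clusters of small discs. Since the Green function in two dimensions is logarithmic, they interact as a network of Riccati equations on a tree. An algebraic identity shows that such networks reproduce every flow. Along the way we use Takens' embedding theorem \cite{Takens}, feedback stabilization by a Gramian \cite{Kle}, and the theory of normally hyperbolic manifolds \cite{Fen71,Fen79,HPS}.

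The paper is arranged as follows. Section \ref{sec:Notation} fixes the notation and recalls the persistence results that we need, and Section \ref{sec:Model} presents the model. In Section \ref{sec:Networks}, we realize arbitrary vector fields in hierarchical Riccati networks. In Section \ref{sec:Reduction}, we embed these networks in the model and obtain sufficient conditions for universality. In Section \ref{sec:Bio}, we verify the conditions for explicit biophysical parameter values and draw the consequences. Section \ref{sec:Conclusion} discusses the scope of the results.

\section{Notation and Preliminaries}\label{sec:Notation}

Throughout, $\Omega=(\R/\omega\mathbb Z)^2$ is a torus of fixed side $\omega>0$. Function spaces are taken over $\Omega$ unless stated otherwise, and $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the $L^2$ and $L^\infty$ norms. A set $E$ has measure $|E|$ and characteristic function $\chi_E$, and $\langle a\rangle_E$ is the average of $a$ over $E$. We write $\one=(1,\dots,1)^{\rm T}$. A matrix is \emph{Hurwitz} if its eigenvalues have negative real parts. The letter $M$ denotes a closed smooth manifold with a fixed Riemannian metric, and $Y^t$ is the flow of a vector field $Y$.

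\begin{definition}[Universality]\label{def:Universal}
A semigroup $\{S(t)\}_{t\ge0}$ on a Banach space $\cX$ is \emph{universal} if, for every $M$, every smooth vector field $X$ on $M$, every integer $r\ge1$, and every $\eps>0$, there exist a $C^r$ embedding $\iota:M\to\cX$, a vector field $Y$ with $\|Y-X\|_{C^r}<\eps$, and constants $\delta,c,C>0$ such that, for all $t\ge0$,
\begin{enumerate}
\item $S(t)\circ\iota=\iota\circ Y^{\delta t}$;
\item $\dist(S(t)u,\iota(M))\le Ce^{-ct}\dist(u,\iota(M))$ for all $u$ in a neighborhood of $\iota(M)$ in $\cX$.
\end{enumerate}
\end{definition}

We also need a finite-dimensional counterpart. A compact invariant submanifold $\cM$ of a smooth differential equation in $\R^N$ is \emph{$\rho$-attracting} if, for some $\rho'>\rho$, the linearized flow on the bundle $\R^N/T\cM$ has norm at most $Ce^{-\rho't}$ for $t\ge0$.

\begin{definition}[Rich class]\label{def:Rich}
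A class of smooth ordinary differential equations is \emph{rich} if the following holds for every $M$, every smooth $X$, and all $k\ge2$, $\rho>0$, and $\eps>0$. Some equation of the class has a $\rho$-attracting invariant manifold that is the image of $M$ under a $C^k$ embedding, and the vector field induced on $M$ is $\eps$-close to $X$ in $C^{k-1}$.
\end{definition}

\begin{proposition}[Persistence {\cite{Fen71,Fen79,HPS}}]\label{prp:Persistence}
Let $x'=f(x)$ have a $\rho$-attracting invariant manifold $\cM$ of class $C^{k+2}$. Suppose that its flow $Y^t$ on $\cM$ satisfies $\|DY^t\|\le Ce^{\rho_0|t|}$, where $\rho>(k+2)\rho_0$. Then each of the following smooth systems has a $\rho$-attracting invariant $C^k$ copy of $\cM$, provided $\eps>0$ is small.
\begin{itemize}
\item[\rm(P1)] $x'=f_\eps(x)$, where $f_\eps\to f$ in $C^\infty$ near $\cM$.
\item[\rm(P2)] $x'=f_1(x,y,\eps)$, $\eps y'=f_2(x,y,\eps)$, where, for a smooth function $y_0$ defined near $\cM$, we have $f_1=f$, $f_2=0$, and $\partial_yf_2$ Hurwitz at the points $(x,y_0(x),0)$.
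\item[\rm(P3)] $x'=f(x)$, $y'=-\sP y+n(x)$, where $\sP$ is diagonal with entries greater than $\rho$.
\end{itemize}
In {\rm(P1)} and {\rm(P2)} the copies converge, as $\eps\to0$, to $\cM$ and to the graph of $y_0$ over $\cM$, respectively, and the induced vector fields converge to $Y$ in $C^{k-1}$. In {\rm(P3)} the induced vector field is $Y$.
\end{proposition}

Cases (P1) and (P2) are the regular and singular perturbation theorems for normally hyperbolic manifolds. In (P3) the copy is the graph of $\int_0^\infty e^{-\sP t}n(Y^{-t}x)\,dt$. One value of $\rho_0$ serves for all $Y$ that are $C^1$-close to $X$, while $k$ and $\rho$ in Definition \ref{def:Rich} may be increased at will. Hence any fixed number of these operations preserves richness.

\section{Model Description}\label{sec:Model}

We use the formulation of \cite{SHL}. Let $\rX,\rY\in\{\rE,\rI\}$ label the excitatory and inhibitory populations. The unknowns are the mean membrane potentials $v_\rY$, the postsynaptic activations $i_{\rX\rY}$, and the corticocortical pulse rates $w_{\rE\rY}$. They satisfy, on $\Omega$,
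\begin{equation}\label{eq:Model}
\begin{aligned}
(\tau_\rY\dt+1)v_\rY&=\frac{V_{\rE\rY}-v_\rY}{|V_{\rE\rY}|}\,i_{\rE\rY}+\frac{V_{\rI\rY}-v_\rY}{|V_{\rI\rY}|}\,i_{\rI\rY},\\
(\dt+\gamma_{\rX\rY})^2i_{\rX\rY}&=\mathrm e\,\Upsilon_{\rX\rY}\gamma_{\rX\rY}\big[N_{\rX\rY}f_\rX(v_\rX)+w_{\rX\rY}+g_{\rX\rY}\big],\\
\big[(\dt+\nu\Lambda_{\rE\rY})^2-\tfrac32\nu^2\Delta\big]w_{\rE\rY}&=\nu^2\Lambda_{\rE\rY}^2M_{\rE\rY}f_\rE(v_\rE),
\end{aligned}
\end{equation}
where $w_{\rI\rY}:=0$, $\mathrm e:=\exp(1)$, and
\[
f_\rX(v):=\frac{F_\rX}{1+\exp(-\sqrt2\,(v-\mu_\rX)/\sigma_\rX)}.
\]
The biophysical ranges of the parameters are listed in Table \ref{tb:Ranges}. In this paper the four subcortical inputs $g_{\rX\rY}$ are \emph{constants}. We denote by $\fp$ the vector of all parameters, including $g$.

\begin{table}[ht]
\caption{Biophysical ranges of the parameters, from \cite[Table 1]{SHL} and \cite{BL}.}\label{tb:Ranges}
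\begin{center}\small
\begin{tabular}{|ll|ll|ll|}\hline
$\tau_\rY$ & $[0.005,0.15]$ s & $\Upsilon_{\rX\rY}$ & $[0.1,2]$ mV & $\Lambda_{\rE\rY}$ & $[0.1,1]$ cm$^{-1}$\\
$V_{\rE\rY}$ & $[50,80]$ mV & $N_{\rE\rY}$ & $[2000,5000]$ & $F_\rX$ & $[50,500]$ s$^{-1}$\\
$V_{\rI\rY}$ & $[-20,-5]$ mV & $N_{\rI\rY}$ & $[100,1000]$ & $\mu_\rX$ & $[15,30]$ mV\\
$\gamma_{\rE\rY}$ & $[100,1000]$ s$^{-1}$ & $M_{\rE\rY}$ & $[2000,5000]$ & $\sigma_\rX$ & $[2,7]$ mV\\
$\gamma_{\rI\rY}$ & $[10,500]$ s$^{-1}$ & $\nu$ & $[100,1000]$ cm/s & &\\ \hline
\end{tabular}
\end{center}
\end{table}

Let $z:=(v,i,\dt i)\in\R^{10}$ be the state of a cortical column, and let $h(z):=f_\rE(v_\rE)$. Set $\varphi:=(w_{\rE\rE}/M_{\rE\rE},\,w_{\rE\rI}/M_{\rE\rI})$ and $(\Lambda_1,\Lambda_2):=(\Lambda_{\rE\rE},\Lambda_{\rE\rI})$, and define
\[
\nu_j:=\nu\Lambda_j,\qquad \ell_j^2:=\frac{3}{2\Lambda_j^2},\qquad A_j:=I-\ell_j^2\Delta,\qquad \bm:=\frac1{2\pi}\big(\ell_1^{-2},\ell_2^{-2}\big).
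\]
Then \eqref{eq:Model} takes the form
\begin{equation}\label{eq:Column}
\dt z=F(z)+B\varphi,\qquad \dt^2\varphi_j+2\nu_j\dt\varphi_j+\nu_j^2A_j\varphi_j=\nu_j^2h(z),\quad j=1,2.
\end{equation}
Here $F$ and $h$ are real analytic, $B$ is a constant matrix with columns $B_1,B_2$, and $Dh(z)B=0$. For a scalar function $q$ we write $A^{-1}q:=(A_1^{-1}q,A_2^{-1}q)=G*q$. The operator $A^{-1}$ maps $L^2$ into $H^2$, which is compactly embedded in $C^0$. Its kernel belongs to $L^2$ and satisfies
\begin{equation}\label{eq:Green}
G(x)=\bm\log(1/|x|)+O(1).
\end{equation}

The phase space is $\cX:=L^\infty\times H^2\times H^1$, with elements $(z,\varphi,\dt\varphi)$. Replacing $\varphi$ by $\Psi:=\varphi-A^{-1}h(z)$ is an analytic change of variables in $\cX$. It turns \eqref{eq:Column} into
\begin{equation}\label{eq:Semilinear}
\begin{aligned}
\dt z&=F(z)+B\big(\Psi+A^{-1}h(z)\big),\\
\dt\Psi&=\dt\varphi-A^{-1}\big[Dh(z)F(z)\big],\qquad
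\dt(\dt\varphi_j)=-2\nu_j\dt\varphi_j-\nu_j^2A_j\Psi_j .
\end{aligned}
\end{equation}
This is a semilinear equation with an analytic nonlinearity on $\cX$, so it has unique local mild solutions. Since $f_\rE'(v)(1+|v|)$ is bounded,
\begin{equation}\label{eq:Growth}
|Dh(z)F(z)|\le C(1+|i|).
\end{equation}
Hence $(i,\dt i,\Psi,\dt\varphi)$ grows at most exponentially. The equations for $v$ are linear in $v$, so the solutions are global. They define the semigroup $\{S(t)\}_{t\ge0}$ of the model on $\cX$, and they are strong solutions in the sense of \cite{SHL}.

\section{Realization of Vector Fields in Hierarchical Networks}\label{sec:Networks}

This section concerns ordinary differential equations only, and $\partial$ denotes the time derivative. We first reduce an arbitrary flow to one scalar equation of high order.

\begin{lemma}[Scalar equations]\label{lem:Scalar}
The equations $y^{(n)}=P(y,y',\dots,y^{(n-1)})$, with $n\ge1$ and $P$ a polynomial, form a rich class.
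\end{lemma}

\begin{proof}
Let $n=2\dim M+1$. Takens' theorem \cite[Th.~3]{Takens} states that $(y,Xy,\dots,X^{n-1}y):M\to\R^n$ is an embedding for a generic pair of a vector field $X$ and a function $y$. This property is open. After a small smooth perturbation of $X$, we may therefore identify $M$ with its image under such an embedding. Extend $X^ny$ to a smooth function $P$ on $\R^n$. The vector field $V(x):=(x_2,\dots,x_n,P(x))$ then restricts to $X$ on $M$.

We modify $P$ off $M$ by the Gramian method \cite{Kle}. Along orbits in $M$, the adjoint equation $\theta'=-\theta\,DV$ preserves the conormal bundle of $M$. It reads $\theta_j'=-\theta_{j-1}-\theta_n\partial_jP$, with $\theta_0:=0$. Thus a solution whose last component vanishes on an interval is zero, and
\[
Q(\theta(0)):=\int_0^1e^{-4\rho t}\theta_n(t)^2\,dt
\]
defines a smooth positive definite quadratic form on the conormal bundle. Along solutions,
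\[
\tfrac{d}{dt}Q(\theta(t))=4\rho Q(\theta(t))-\theta_n(t)^2+e^{-4\rho}\theta_n(t+1)^2\ge4\rho Q-\theta_n^2 .
\]
Let $\bar\theta$ be the conormal section for which the bilinear form of $Q$ satisfies $Q(\bar\theta,\theta)=\theta_n$. Choose a smooth function $P_1$ with $P_1=0$ and $dP_1=\bar\theta$ on $M$, and replace $P$ by $P-P_1$. The flow on $M$ is unchanged, and the adjoint equation acquires the term $\theta_n\bar\theta$. Now $\frac d{dt}Q\ge4\rho Q+\theta_n^2$. Conormal vectors grow at rate at least $2\rho$, so by duality $M$ is $\rho$-attracting. Finally, approximate $P-P_1$ by polynomials and apply (P1).
\end{proof}

Nonlinear systems are often represented by sums of cascades, each made of a linear filter, a static nonlinearity, and a second linear filter; see \cite{Kor}. The coupling in \eqref{eq:Column} is reciprocal, and this will force the two filters to be equal. The next lemma shows that nothing is lost.

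\begin{lemma}[Reciprocal cascades]\label{lem:Cascade}
Let $P$ be a polynomial in $y,y',y'',\dots$ without constant or linear terms. The following holds for all sufficiently large $m$. Let $\mathcal O$ be a nonempty open set of monic real polynomials of degree $m$, and let $q_0$ be a polynomial of degree at most $2m$. Then there are finitely many $q_i\in\mathcal O$ and monomials $N_i$ of positive degree such that, identically in $y$,
\[
P+q_0(\partial)y=\sum\nolimits_{i\ge1}q_i(\partial)\,N_i\big(q_i(\partial)y\big).
\]
\end{lemma}

\begin{proof}
Assign to $y^{(j_1)}\cdots y^{(j_r)}$ the symmetrization of $s_1^{j_1}\cdots s_r^{j_r}$. This identifies the differential polynomials that are homogeneous of degree $r$ with the symmetric polynomials in $s_1,\dots,s_r$. The expression $q(\partial)\big[(q(\partial)y)^r\big]$ corresponds to
\[
q(s_0)q(s_1)\cdots q(s_r),\qquad s_0=s_1+\dots+s_r .
\]
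First regard $s_0,\dots,s_r$ as independent. By polarization, these products with $\deg q\le m$ span all symmetric polynomials in $r+1$ variables of degree at most $m$ in each variable. The products with $q\in\mathcal O$ have the same span. Indeed, a linear functional annihilating them defines a homogeneous polynomial in $q$ that vanishes on an open cone.

Now substitute $s_0=s_1+\dots+s_r$, and put $\pi_j:=s_1^j+\dots+s_r^j$. The $j$th power sum in $r+1$ variables becomes $\pi_j+\pi_1^j$, which is $2\pi_1$ for $j=1$. These polynomials generate the algebra of symmetric polynomials in $s_1,\dots,s_r$. The substitution is therefore surjective, and every homogeneous part of $P$ is represented once $m$ is large. For $r=1$, the symmetrizations of $s_0^js_1^l$ with $j,l\le m$ give all polynomials of degree at most $2m$.
\end{proof}

\begin{definition}[Hierarchical network]\label{def:Network}
A \emph{hierarchy} is a family $\cH$ of nonempty subsets of $\{1,\dots,N\}$, any two of which are nested or disjoint, with weights $\varpi_H>0$. It is \emph{complete} if it contains the whole set and all singletons. Let $D_{jl}$ be the sum of $\varpi_H$ over the sets $H$ that contain both $j$ and $l$. A \emph{hierarchical network} is a system
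\begin{equation}\label{eq:Network}
x_j'=\mu_j-p_jx_j-\eta_jx_j^2+\sum\nolimits_lD_{jl}c_lx_l,\qquad j=1,\dots,N,
\end{equation}
with real coefficients and $\eta_j\ge0$. We call the last sum the \emph{field} of unit $j$, $c_jx_j$ its \emph{output}, and $p_j+2\eta_jx_j$ its \emph{rate}.
\end{definition}

In the model, a unit will consist of a continuum of columns. A large rate is what keeps these columns synchronized.

\begin{theorem}[Richness of Riccati networks]\label{th:Networks}
Fix $\kappa_+,\kappa_->0$. The networks
\begin{equation}\label{eq:Riccati}
x_j'=\mu_j-\kappa_jx_j^2+\sum\nolimits_lD_{jl}c_lx_l,\qquad c_j\ne0,\quad\kappa_j=\kappa_{\sgn c_j},
\end{equation}
with complete hierarchies form a rich class. Moreover, in Definition \ref{def:Rich} one may require that $2\kappa_jx_j>\rho$ on the invariant manifold for every $j$.
\end{theorem}

\begin{proof}
We start from an equation given by Lemma \ref{lem:Scalar} and transform it in three steps. Each small parameter is fixed before the next one is introduced.

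\emph{Step 1.} We pass to a system of linear filters and scalar nonlinearities. Take $m\ge n$ as in Lemma \ref{lem:Cascade} for the nonlinear part of $P$. The equation
\[
(1+\eps\partial)^{2m+1-n}y^{(n)}=P(y,\dots,y^{(n-1)})
\]
is of type (P2), with fast variables $(1+\eps\partial)^jy^{(n)}$, $0\le j\le2m-n$. Fix a small $\eps$. Choose distinct numbers $p_1,\dots,p_m>\rho$, and put $\sP:=\diag(p_j)$ and $d(s):=\prod_j(s+p_j)$. The monic polynomials of degree $m$ are parametrized by $b\in\R^m$ through
\[
q(s)=d(s)\Big(1+\sum\nolimits_j\frac{b_j}{s+p_j}\Big).
\]
By Lemma \ref{lem:Cascade}, our equation can be written as
\begin{equation}\label{eq:HighOrder}
\partial\,d(\partial)^2y=d(0)c_0+\sum\nolimits_iq_i(\partial)N_i\big(q_i(\partial)y\big),
\end{equation}
where $c_0$ is a constant. The vectors $b_i$ of the polynomials $q_i$ can be taken as small as we wish, with no zero component. We may assume that the sum has at least one term, possibly with $N_i=0$.

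Consider the following system for $u\in\R$ and $\xi,\zeta_i\in\R^m$:
\begin{equation}\label{eq:Filters}
u'=c_0+\sum\nolimits_i(n_i+b_i\cdot\zeta_i),\qquad \xi'=-\sP\xi+u\one,\qquad \zeta_i'=-\sP\zeta_i+n_i\one,
\end{equation}
where $n_i=N_i(u+b_i\cdot\xi)$. Write $1/d(s)=\sum_j\gamma_j/(s+p_j)$, and set $y:=\gamma\cdot\xi$ and $W_j:=\sum_ib_{ij}\zeta_{ij}$. The sum $\sum_j\gamma_j(-p_j)^l$ equals $0$ for $l<m-1$ and $1$ for $l=m-1$. It follows that $\xi$ and $(y,\dots,y^{(m-1)})$ are related by a linear isomorphism, and that
\[
u=d(\partial)y,\qquad u+b_i\cdot\xi=q_i(\partial)y .
\]
Since $(\partial+p_j)W_j=\sum_ib_{ij}n_i$, the variables $(u,\xi,W)$ satisfy a closed system. Applying $d(\partial)$ to the equation for $u$ gives \eqref{eq:HighOrder}. For $0\le l<m$, the derivative $u^{(l+1)}$ equals $\sum_j(-p_j)^lW_j$ plus a polynomial in $y,\dots,y^{(m+l)}$. The Vandermonde matrix is invertible, so $(u,\xi,W)\mapsto(y,\dots,y^{(2m)})$ is a diffeomorphism. Finally, $W$ can replace $\zeta_1$ as a coordinate. Thus \eqref{eq:Filters} is obtained from \eqref{eq:HighOrder} by (P3) and a change of variables.

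\emph{Step 2.} We obtain \eqref{eq:Filters} as a limit of networks \eqref{eq:Network}. For small $\beta\ge0$, let $s_\beta(v)$ be the solution $Z$ near $v$ of $Z+\beta Z^2=v$. Its expansion $v-\beta v^2+2\beta^2v^3-\cdots$ has the signed Catalan numbers as coefficients, and none of them is zero. Finite differences in $\beta$ show that every monomial of positive degree is a limit of linear combinations of the $s_\beta$, in $C^\infty$ on compact sets. By (P1) we may assume that
\[
N_i=\sum\nolimits_lC_{il}\,s_{\beta_l},
\]
where the $\beta_l\ge0$ are so small that $1+2\beta_ls_{\beta_l}(u+b_i\cdot\xi)>\frac12$ near the invariant manifold.

We build a network from a unit $x_0$, from $m$ units forming a vector $\xi$, and from one cluster for each $i$. Cluster $i$ consists of $m$ units described by a vector $\xi_i$ and of units $\eps Z_{il}$. The hierarchy consists of the whole set and the clusters, all with weight $\eps$. Let $U$ be the field outside the clusters and $V_i$ the field in cluster $i$. The equations and outputs are
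\[
\begin{aligned}
x_0'&=\eps c_0-x_0/\eps+U, &&\text{with output } \eps^{-2}x_0,\\
\xi'&=-\sP\xi+U\one, &&\text{with total output } -\eps^{-1}\textstyle\sum_ib_i\cdot\xi,\\
\xi_i'&=-(\sP+\one b_i^{\rm T})\xi_i+V_i\one, &&\text{with total output } \eps^{-1}b_i\cdot\xi_i,\\
\eps Z_{il}'&=-Z_{il}-\beta_lZ_{il}^2+V_i, &&\text{with output } C_{il}Z_{il}.
\end{aligned}
\]
As $b_i$ is small, $\sP+\one b_i^{\rm T}$ has distinct real eigenvalues greater than $\rho$, and it has a basis of eigenvectors whose sum is $\one$. In that basis the third line consists of $m$ linear units. So the system is of the form \eqref{eq:Network}.

Put $u:=x_0/\eps$, $\zeta_i:=(\xi_i-\xi)/\eps$, $n_i:=\sum_lC_{il}Z_{il}$, and $\Sigma:=\sum_i(n_i+b_i\cdot\zeta_i)$. The fields are $U=u+\eps\Sigma$ and $V_i=U+b_i\cdot\xi_i+\eps n_i$. Hence the network is exactly
\[
\begin{gathered}
u'=c_0+\Sigma,\qquad \xi'=-\sP\xi+(u+\eps\Sigma)\one,\qquad \zeta_i'=-\sP\zeta_i+n_i\one,\\
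\eps Z_{il}'=-Z_{il}-\beta_lZ_{il}^2+u+b_i\cdot\xi+\eps(\Sigma+n_i+b_i\cdot\zeta_i).
\end{gathered}
\]
This is of type (P2), with reduced system \eqref{eq:Filters}. For small $\eps$, all rates exceed $\rho$ on the invariant manifold.

\emph{Step 3.} We give the quadratic coefficients their prescribed values. By (P1) we may assume in \eqref{eq:Network} that $c_j\ne0$, $\eta_j>0$, and $\eta_j\notin\{\kappa_+,\kappa_-\}$. Consider a unit with coefficients $\mu,p,\eta,c$, and let $a:=\eta/\kappa_{\sgn c}$. Replace it by three units $y_1,y_2,y_3$ that belong to all the sets containing the old unit. Add to the hierarchy the set consisting of the first two, with weight $\eps$. Give the three units the output coefficients
\[
\hat c_1=(a-1)/\eps^2,\qquad \hat c_2=c/a^2,\qquad \hat c_3=-\hat c_1,
\]
and, with $\hat\kappa_l:=\kappa_{\sgn\hat c_l}$, the equations
\[
\begin{aligned}
y_1'&=-ay_1/\eps-\hat\kappa_1y_1^2+U+\eps(\hat c_1y_1+\hat c_2y_2),\\
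y_2'&=a\mu-py_2-\hat\kappa_2y_2^2+U+\eps(\hat c_1y_1+\hat c_2y_2),\\
y_3'&=-y_3/\eps-\hat\kappa_3y_3^2+U .
\end{aligned}
\]
Here $U$ is the field contributed by the old sets. We do this for all units simultaneously. In the variables defined by $y_1=\eps Z+\eps^2W$, $y_2=ax$, and $y_3=\eps Z$, the total output of the triple is $(a-1)W+cx/a$, and
\[
\begin{gathered}
\eps W'=-W+cx/a+O(\eps),\qquad \eps Z'=-Z+U+O(\eps),\\
x'=\mu-px-\eta x^2+\big(U+(a-1)Z\big)/a+O(\eps),
\end{gathered}
\]
with polynomial remainders. The fields $U$ do not depend on the variables $Z$, so at $\eps=0$ the fast Jacobian is triangular with diagonal entries $-1$. On the critical manifold we have $Z=U$, and the output is $cx$. Thus (P2) applies, and the reduced system is the old network. The new rates are $a/\eps+O(\eps)$, $p+2\eta x$, and $1/\eps+O(\eps)$, and they exceed $\rho$.

Finally, complete the hierarchy with small weights, using (P1). Translating each variable by $p_j/(2\kappa_j)$ removes the terms $p_jx_j$, changes the constants $\mu_j$, and preserves the rates.
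\end{proof}

\section{Reduction of the Model to a Hierarchical Network}\label{sec:Reduction}

In this section, we give a condition on a single column under which the model contains all the networks \eqref{eq:Riccati}.

\begin{definition}[Double fold]\label{def:Fold}
A point $\varphi^0\in\R^2$ is a \emph{double fold} if $F(z)+B\varphi^0=0$ has solutions $z_\lo,z_\hi,z_+,z_-$ with the following properties.
\begin{enumerate}
\item We have $h(z_\lo)<\varphi^0_1<h(z_\hi)$. At $z_\lo$ and $z_\hi$, the matrix $DF$ is Hurwitz and
\begin{equation}\label{eq:Gain}
|Dh\,(\lambda I-DF)^{-1}B_j|<\tfrac12\qquad\text{for }\re\lambda\ge0,\ j=1,2.
\end{equation}
\item Zero is an algebraically simple eigenvalue of $DF(z_\pm)$, and the other eigenvalues have negative real parts. The right and left null vectors can be normalized by $l_\pm e_\pm=1$ and $l_\pm B\bm=1$. With this normalization,
\[
\kappa_\pm:=-\tfrac12\,l_\pm D^2F(z_\pm)(e_\pm,e_\pm)>0,
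\]
and the numbers $h_\pm:=Dh(z_\pm)e_\pm$ satisfy $h_+>0>h_-$.
\item The row vectors $l_+B$ and $l_-B$ are linearly independent.
\end{enumerate}
\end{definition}

Throughout this section, $\fp_0$ is a parameter vector that has a double fold with $\varphi_1^0=\varphi^0_2$. Let $\fp$ be close to $\fp_0$. By the implicit function theorem, the two sinks continue to smooth functions $z_\lo(\varphi)$ and $z_\hi(\varphi)$ near $\varphi^0$. The two nondegenerate saddle-nodes continue to smooth functions $z_\pm(\varphi)$ on curves $\Gamma_\pm\subset\R^2$ with normals $l_\pm B$. By (iii), these curves cross at a point $\varphi^0(\fp)$ that depends smoothly on $\fp$ and is again a double fold.

We call $\fp$ \emph{admissible} if it is sufficiently close to $\fp_0$ and either $\varphi_1^0(\fp)=\varphi_2^0(\fp)$, or $\Lambda_1\ne\Lambda_2$ at $\fp_0$. The required closeness is determined in the next lemma and nowhere else. From now on, $\varphi^0$, $\kappa_\pm$, and $h_\pm$ refer to an admissible $\fp$.

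\subsection{Construction of the Spatial Pattern}

\begin{lemma}[Background field]\label{lem:Background}
Let $O_1,\dots,O_N$ be discs in a fixed small neighborhood of the origin, centered on the $x_1$-axis, whose concentric doubles are disjoint. Give each disc a sign. Then there are smooth functions $\varphi^*$ and $r^*$ on $\Omega$, with $A_1\varphi_1^*=A_2\varphi_2^*=r^*$, such that the following hold uniformly in $x$ and in the family of discs.
\begin{enumerate}
\item On a disc of sign $\pm$ and radius $R$, we have $\varphi^*(x)\in\Gamma_\pm$ and $\varphi^*(x)=\varphi^0+O(R)$.
\item At $z_\lo(\varphi^*(x))$ and $z_\hi(\varphi^*(x))$, the matrix $DF$ is Hurwitz and \eqref{eq:Gain} holds. Moreover, $h(z_\lo(\varphi^*))<r^*<h(z_\hi(\varphi^*))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi^0_1=\varphi^0_2$, take $\varphi^*=\varphi^0$ and $r^*=\varphi_1^0$. Otherwise $\ell_1\ne\ell_2$, and the map $\Theta(y,q):=(y-\ell_2^2q,\,y-\ell_1^2q)$ is invertible. Write $\varphi^0=\Theta(y_0,q_0)$, so that $q_0\to0$ as $\fp\to\fp_0$. For any smooth function $y$ on $\Omega$, the functions $\varphi^*:=\Theta(y,\Delta y)=(A_2y,A_1y)$ and $r^*:=A_1A_2y$ satisfy the required equations.

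The vector $\partial_q\Theta$ is parallel to $\bm$, and hence transversal to $\Gamma_\pm$. So $\Gamma_\pm$ is the image under $\Theta$ of a graph $q=q_\pm(y)$ with $q_\pm(y_0)=q_0$. Let $y_\pm(x_2)$ solve
\[
y_\pm''=q_\pm(y_\pm),\qquad y_\pm(0)=y_0,\quad y_\pm'(0)=0 .
\]
On a fixed interval, $\|y_\pm-y_0\|_{C^4}\le C|q_0|$. The derivatives of $y_+$ and $y_-$ at $0$ agree up to order three. Therefore the $l$th derivative of $y_--y_+$ is at most $C|q_0||x_2|^{4-l}$ in modulus for $l\le4$.

Let $\vartheta$ be a fixed cutoff function equal to $1$ near the origin. Let $\vartheta_j$ be a rescaled standard cutoff, equal to $1$ on $O_j$ and supported in its double. Define
\[
y:=y_0+\vartheta\,(y_+-y_0)+\sum_{O_j\text{ of sign }-}\vartheta_j\,(y_--y_+).
\]
Then $\|y-y_0\|_{C^4}\le C|q_0|$, with $C$ independent of the discs. This gives (ii) if $\fp$ is close to $\fp_0$. Since $y=y_\pm$ on the discs of sign $\pm$, (i) holds as well.
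\end{proof}

Fix a network \eqref{eq:Riccati} with a complete hierarchy, and put $h_j:=h_{\sgn c_j}$, so that $c_j/h_j>0$. The matrix $D$ is a sum of positive semidefinite matrices and a positive diagonal matrix. We may therefore define $\hat\mu:=D^{-1}\mu$. In what follows $L$ is a large parameter, and \emph{all constants are independent of $L$}.

For $H\in\cH$, let $d(H)$ be the sum of the weights of the sets containing $H$, including $H$ itself. If $j\in H$ and $|H|>1$, let $n(H,j)$ be the smallest element of the largest $H'\in\cH$ with $j\in H'\subsetneq H$. Let $O_j$ be the disc of radius $e^{-LD_{jj}}$ and sign $\sgn c_j$, centered on the $x_1$-axis at
\[
\sum_{H\ni j,\ |H|>1}n(H,j)\,e^{-Ld(H)} .
\]
For $j\ne l$, let $H$ be the smallest set containing both. Then $d(H)=D_{jl}<\min\{D_{jj},D_{ll}\}$ and $n(H,j)\ne n(H,l)$. Larger sets contribute equally to the two centers, and smaller sets contribute $o(e^{-LD_{jl}})$. Thus the distance between the centers is comparable to $e^{-LD_{jl}}$. For large $L$, Lemma \ref{lem:Background} applies, and \eqref{eq:Green} gives, for all $j,l$ and $E=O_l$,
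\begin{equation}\label{eq:Log}
\sup_{x\in O_j}\big\langle|G(x-\cdot)-LD_{jl}\bm|\big\rangle_E\le C,\qquad \sup_{x\in\Omega}\big\langle|G(x-\cdot)|\big\rangle_E\le CL .
\end{equation}
Define
\[
\delta:=L^{-10}\min_j|O_j|,\qquad r_L:=\frac1L\sum\nolimits_j\hat\mu_j\frac{\chi_{O_j}}{|O_j|}.
\]

\begin{lemma}[Finely mixed pattern]\label{lem:Pattern}
For large $L$ there is a partition of $\Omega$ into sets $E_\lo$, $E_\hi$, and $E_j\subset O_j$, $j=1,\dots,N$, with the following properties. Let $z^*$ equal $z_\lo(\varphi^*)$, $z_\hi(\varphi^*)$, and $z_{\sgn c_j}(\varphi^*)$ on these sets, respectively. Then $F(z^*)+B\varphi^*=0$, the estimates \eqref{eq:Log} hold with $E=E_l$, and
\begin{equation}\label{eq:Pattern}
|E_j|=\frac{\delta c_j}{Lh_j},\qquad \big\|A^{-1}h(z^*)-\varphi^*-\delta^2A^{-1}r_L\big\|_\infty\le\frac{\delta^2}{L}.
\end{equation}
\end{lemma}

\begin{proof}
Give the $j$th state the density $\theta_j:=\delta c_j\chi_{O_j}/(Lh_j|O_j|)$. Determine the densities $\theta_\lo(x)$ and $\theta_\hi(x)$ by two conditions: all the densities add up to $1$, and the corresponding weighted mean of $h$ equals $r^*+\delta^2r_L$. Both $\theta_j$ and $\delta^2r_L$ tend to zero uniformly as $L\to\infty$. By Lemma \ref{lem:Background}(ii), $\theta_\lo$ and $\theta_\hi$ lie in $(0,1)$ for large $L$.

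Keep $L$ fixed. Cut $\Omega$ into small cells, each contained in one disc or disjoint from all of them. Divide each cell among the states in the proportions given by the cell averages of the densities. Then $|E_j|$ has the required value. As the mesh tends to zero, the characteristic functions converge to the densities weakly in $L^2$. Hence $h(z^*)\to r^*+\delta^2r_L$ weakly, and $A^{-1}h(z^*)\to\varphi^*+\delta^2A^{-1}r_L$ uniformly. The functions averaged in \eqref{eq:Log} form a precompact subset of $L^2$ as $x$ varies. Their averages over $E_l$ therefore converge, uniformly in $x$, to their averages over $O_l$. A sufficiently fine mesh gives the result.
\end{proof}

\subsection{The Equations near the Pattern}

Let $\Omega_0:=\bigcup_{j=1}^NE_j$, $J(x):=DF(z^*(x))$, and $K(x):=Dh(z^*(x))\chi_{\Omega\setminus\Omega_0}(x)$. For $x\in\Omega_0$, let $e(x)$ and $l(x)$ be the null vectors of $J(x)$, normalized as in Definition \ref{def:Fold}. Extend both by zero, and set $\Pi:=I-e\,l$. We introduce coordinates $a\in L^\infty(\Omega_0)$ and $\eta=(\zeta,\psi,\phi)$ on $\cX$ by
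\begin{equation}\label{eq:Coordinates}
z=z^*+\delta ae+\delta^2\zeta,\quad l\zeta=0,\qquad \Psi=\delta^2\psi,\qquad\dt\varphi=\delta^2\phi .
\end{equation}
Let $\cB$ be the space of the pairs $(a,\eta)$ with the norm $\|a\|_\infty+\|\eta\|$, where
\[
\|\eta\|:=L^{1/2}|\eta|_0+L^{-1/2}\|\zeta\|_\infty,\qquad|\eta|_0:=\|\zeta\|_2+\|\psi\|_{H^2}+\|\phi\|_{H^1}.
\]
Define the quadratic map $\cF$ on $L^\infty(\Omega_0)$ by
\[
\cF(a):=\mu_j-\kappa_ja^2+\sum\nolimits_lD_{jl}c_l\langle a\rangle_{E_l}\qquad\text{on }E_j .
\]

\begin{proposition}[Reduced equations]\label{prp:Reduced}
In the coordinates \eqref{eq:Coordinates}, the model reads
\begin{equation}\label{eq:Reduced}
\dt a=\delta\big[\cF(a)+R_1(a,\eta)\big],\qquad\dt\eta=\cL\eta+R_2(a,\eta),
\end{equation}
where $\cL$ is linear and $\|e^{t\cL}\|\le Ce^{-ct}$ for $t\ge0$. On any ball of fixed radius centered at $0$ in the complexification of $\cB$, and for large $L$, the remainders $R_1$ and $R_2$ are holomorphic and have norm $O(L^{-1/2})$.
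\end{proposition}

\begin{proof}
\emph{Step 1.} We compute the field $\varphi$. On a ball as in the statement,
\[
\|a\|_\infty=O(1),\qquad|\eta|_0=O(L^{-1/2}),\qquad\|\zeta\|_\infty=O(L^{1/2}).
\]
In particular $z-z^*$ is uniformly small, so all the expressions below are holomorphic. Since $|\Omega_0|=O(\delta/L)$, a function that is $O(L^{1/2})$ on $\Omega_0$ and $O(\delta L^{1/2})$ elsewhere has $L^2$ norm $O(\delta^{1/2})$. Taylor's formula therefore gives
\[
h(z)=h(z^*)+\delta a\,Dh(z^*)e+\delta^2K\zeta+\delta^2q_1,\qquad\|q_1\|_2=O(\delta^{1/2}).
\]
By \eqref{eq:Pattern}, we obtain $\varphi=\varphi^*+\delta^2(u+U)$, where $u:=\psi+A^{-1}K\zeta$ and, uniformly in $x$,
\[
U(x)=A^{-1}r_L(x)+\frac1L\sum\nolimits_lc_l\Big\langle G(x-\cdot)\,\frac{Dh(z^*)e}{h_l}\,a\Big\rangle_{E_l}+O(1/L).
\]
By Lemma \ref{lem:Background}(i), $Dh(z^*)e=h_l+O(1/L)$ on $E_l$. Minkowski's inequality and $G\in L^2$ give the first of the following estimates, and \eqref{eq:Log} gives the other two:
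\begin{equation}\label{eq:U}
\begin{gathered}
\|U\|_2=O(1/L),\qquad\|U\|_\infty=O(1),\\
U=\bm\Big(\mu_j+\sum\nolimits_lD_{jl}c_l\langle a\rangle_{E_l}\Big)+O(1/L)\quad\text{on }E_j .
\end{gathered}
\end{equation}
Moreover, $\|u\|_\infty\le C|\eta|_0=O(L^{-1/2})$.

\emph{Step 2.} We derive \eqref{eq:Reduced}. Since $F(z^*)+B\varphi^*=0$ and $Je=0$,
\begin{equation}\label{eq:zt}
\delta^{-2}\dt z=J\zeta+B(u+U)+\tfrac12a^2D^2F(z^*)(e,e)+q_2,\qquad\|q_2\|_\infty=O(\delta L^{1/2}).
\end{equation}
Apply $l(x)$ on $E_j$. We have $lJ=0$, $lB\bm=1$, and $\frac12lD^2F(z^*)(e,e)=-\kappa_j+O(1/L)$. With \eqref{eq:U}, this yields the equation for $a$.

Applying $\Pi$ to \eqref{eq:zt} gives $\dt\zeta=J\zeta+\Pi Bu+q_3$, where $\|q_3\|_2=O(1/L)$ and $\|q_3\|_\infty=O(1)$. Since $Dh(z)B=0$, \eqref{eq:zt} also gives $\delta^{-2}Dh(z)F(z)=KJ\zeta+q_4$, where $\|q_4\|_2=O(\delta^{1/2})$. By \eqref{eq:Semilinear}, the equation for $\eta$ holds with $R_2=(q_3,-A^{-1}q_4,0)$, whose norm is $O(L^{-1/2})$. Here $\dt\eta=\cL\eta$ stands for
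\begin{equation}\label{eq:Linear}
\dt\zeta=J\zeta+\Pi Bu,\qquad\dt\psi=\phi-A^{-1}KJ\zeta,\qquad\dt\phi_j=-2\nu_j\phi_j-\nu_j^2A_j\psi_j .
\end{equation}

\emph{Step 3.} We prove that \eqref{eq:Linear} is uniformly stable. The matrices $J(x)$ are uniformly Hurwitz on the range of $\Pi(x)$, and the free damped wave equations decay exponentially. Let $\eta$ solve \eqref{eq:Linear}, and put $q:=K\zeta$. Since $K\Pi B=0$, we have $\dt u=\phi$. Hence $u$ solves the wave equations of \eqref{eq:Column} with $q$ in place of $h(z)$. For large $\re\lambda$, the Laplace transforms satisfy
\[
\hat q=\hat q^{\,0}+T_1\hat u_1+T_2\hat u_2,\qquad\hat u_j=\hat u_j^0+W_j\hat q,
\]
where
\[
T_j:=K(\lambda I-J)^{-1}B_j\quad(\text{zero on }\Omega_0),\qquad W_j:=\big((1+\lambda/\nu_j)^2-\ell_j^2\Delta\big)^{-1}.
\]
The free solutions $q^0$ and $u^0$ decay exponentially in $L^2$, with amplitude at most $C|\eta(0)|_0$.

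For complex $w$ and real $k$ we have $|w^2+k^2|=|w+\mathrm ik||w-\mathrm ik|\ge(\re w)^2$. So the norm of $W_j$ on $L^2$ is at most $(1+\re\lambda/\nu_j)^{-2}$ when $\re\lambda>-\nu_j$. By Lemma \ref{lem:Background}(ii), there is $c>0$ such that $T_1W_1+T_2W_2$ is holomorphic, with norm at most $1-c$, on the half-plane $\re\lambda>-c$. We take $c$ smaller than all the free decay rates. Solving for $\hat q$ and applying the Paley--Wiener theorem, we find
\[
\int_0^\infty e^{2ct}\|q(t)\|_2^2\,dt\le C|\eta(0)|_0^2 .
\]
Duhamel's formula now gives the bound $Ce^{-ct}|\eta(0)|_0$ successively for $u$ in $H^1$, for $\zeta$ in $L^2$, for $(\psi,\phi)$ in $H^2\times H^1$, and hence for $u$ in $L^\infty$. The first equation of \eqref{eq:Linear} then yields $\|\zeta(t)\|_\infty\le Ce^{-ct}(\|\zeta(0)\|_\infty+|\eta(0)|_0)$. Together these estimates give $\|\eta(t)\|\le Ce^{-ct}\|\eta(0)\|$.
\end{proof}

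\subsection{Existence of Attracting Invariant Manifolds}

\begin{theorem}[Sufficient conditions for universality]\label{th:Sufficient}
Suppose that $\fp_0$ has a double fold with $\varphi_1^0=\varphi_2^0$. Then the following assertions hold.
\begin{itemize}
\item[\rm(I)] If $\Lambda_{\rE\rE}\ne\Lambda_{\rE\rI}$ at $\fp_0$, then $\{S(t)\}$ is universal for every $\fp$ in a neighborhood of $\fp_0$.
\item[\rm(II)] In all cases, $\{S(t)\}$ is universal on a hypersurface through $\fp_0$, on which $g_{\rE\rI}$ is a smooth function of the remaining parameters.
\end{itemize}
\end{theorem}

\begin{proof}
The column equation contains $\varphi_2$ and $g_{\rE\rI}$ only through $M_{\rE\rI}\varphi_2+g_{\rE\rI}$. So the equation $\varphi_1^0(\fp)=\varphi_2^0(\fp)$ defines a hypersurface as in (II). It suffices to prove universality for each admissible $\fp$.

Let $M$, $X$, $r$, and $\eps$ be given, and put $k:=r+3$. Theorem \ref{th:Networks} provides a network \eqref{eq:Riccati} with a $\rho$-attracting $C^k$ copy of $M$, which we identify with $M$. On it, $2\kappa_jx_j>\rho$, and the induced vector field $Y_0$ satisfies $\|Y_0-X\|_{C^r}<\eps/2$. We take $\rho$ so large that $e^{-\rho T}\max\{1,\|DY_0^{-T}\|\}^k\to0$ as $T\to\infty$. We apply the preceding construction to this network, and denote by $S_\tau$ the semigroup of \eqref{eq:Reduced} in the slow time $\tau=\delta t$. As the space $\cB$ depends on $L$, we give the persistence argument in full.

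\emph{Step 1.} We identify the limit of $S_\tau$. Regard $\R^N$ as the space of pairs $(a,0)\in\cB$ with $a$ constant on each $E_j$. Let $\langle a\rangle\in\R^N$ be the vector of the averages $\langle a\rangle_{E_j}$, and let $\Phi_\tau$ be the local flow of $a'=\cF(a)$. On $\R^N$ this is the flow of the network. Along $M$, its linearization preserves both $\R^N$ and the kernel of $\langle\cdot\rangle$. On the kernel it is multiplication by $\exp(-\int_0^\tau2\kappa_jx_j)\le e^{-\rho\tau}$ on $E_j$. Hence the map $S^0_\tau(a,\eta):=(\Phi_\tau(a),0)$ satisfies
\begin{equation}\label{eq:Normal}
\dist\big(DS^0_\tau(x)\xi,\ T_{Y_0^\tau x}M\big)\le Ce^{-\rho\tau}\|\xi\|,\qquad x\in M,\ \xi\in\cB .
\end{equation}

Fix $T>0$. There is a complex neighborhood of $M$, of radius independent of $L$, on which $\Phi_\tau$ is defined and bounded for $\tau\le2T$. Proposition \ref{prp:Reduced}, Gr\"onwall's inequality, and Duhamel's formula show that on this neighborhood
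\[
S_\tau(a,\eta)=\big(\Phi_\tau(a),\,e^{\tau\cL/\delta}\eta\big)+O(L^{-1/2}),\qquad0\le\tau\le2T .
\]
These maps are holomorphic. By Cauchy's estimates, $S_\tau-S^0_\tau\to0$ in $C^k$ as $L\to\infty$, on a smaller neighborhood and uniformly for $\tau\in[T,2T]$.

\emph{Step 2.} We apply the graph transform to $S_T$. Let $\pi$ be a $C^k$ retraction onto $M$ of a neighborhood of $M$ in $\R^N$, and extend it by $\pi(a,\eta):=\pi(\langle a\rangle)$. For $x\in M$ and small $\xi\in\cB$, put
\[
f(x,\xi):=\pi S_T(x+\xi),\qquad g(x,\xi):=S_T(x+\xi)-f(x,\xi).
\]
Define $f^0$ and $g^0$ in the same way from $S_T^0$. Then $f^0(\cdot,0)=Y_0^T$ and $g^0(\cdot,0)=0$. Since $I-D\pi$ annihilates $TM$, \eqref{eq:Normal} allows us to fix $T$, independently of $L$, such that
\begin{equation}\label{eq:Domination}
\sup_x\|\partial_\xi g^0(x,0)\|\,\max\{1,\|DY_0^{-T}\|\}^k\le\tfrac18 .
\end{equation}

If $\sigma:M\to\cB$ is small in $C^{r+1}$ and $L$ is large, then $f_\sigma:=f(\cdot,\sigma(\cdot))$ is a diffeomorphism $C^{r+1}$-close to $Y_0^T$. Define $\mathcal G\sigma:=g(\cdot,\sigma(\cdot))\circ f_\sigma^{-1}$. By Taylor's formula,
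\[
\mathcal G\sigma=\big[\partial_\xi g^0(\cdot,0)\sigma\big]\circ f_\sigma^{-1}+O(\|\sigma\|^2_{C^{r+1}})+o(1)\quad\text{in }C^{r+1},
\]
where $o(1)$ refers to $L\to\infty$. By \eqref{eq:Domination}, the $j$th covariant derivative of the first term is bounded by $\frac14\|\nabla^j\sigma\|_\infty+C\sum_{l<j}\|\nabla^l\sigma\|_\infty$. Use the norm $\sum_{j\le r+1}\vartheta^j\|\nabla^j\sigma\|_\infty$, with a small fixed $\vartheta>0$. In this norm the first term is at most half as large as $\sigma$. Thus, for every small $\eps_1>0$ and all large $L$, the map $\mathcal G$ preserves the ball of radius $\eps_1$.

There is $\rho_1>0$, independent of $L$ and $\eps_1$, such that $\|\partial_\xi g\|\le\frac14$ and $\|\partial_\xi f\|\le C$ for $\|\xi\|\le\rho_1$. For $\sigma$ in the ball, $\mathcal G\sigma$ has Lipschitz constant $O(\eps_1)$. Consequently,
\begin{equation}\label{eq:Contraction}
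\|g(x,\xi)-(\mathcal G\sigma)(f(x,\xi))\|\le\tfrac12\|\xi-\sigma(x)\|,\qquad\|\xi\|\le\rho_1 .
\end{equation}
Taking $\xi=\tilde\sigma(x)$, with $\tilde\sigma$ in the ball, shows that $\mathcal G$ is a contraction in $C^0$. Its iterates converge in $C^0$, and by interpolation in $C^r$, to a fixed point $\sigma$ with $\|\sigma\|_{C^r}\le C\eps_1$.

Let $\iota(x):=x+\sigma(x)$ and $\cM:=\iota(M)$. Then $S_T\circ\iota=\iota\circ f_\sigma$. Hence $S_T\cM=\cM$, and $\pi\circ\iota$ is the identity, so $\iota$ is a $C^r$ embedding. For $u$ within distance $\rho_1/2$ of $\cM$, choose a nearest point $\iota(x)$ and apply \eqref{eq:Contraction} with $\xi=u-x$. This gives
\begin{equation}\label{eq:Attraction}
\dist(S_Tu,\cM)\le\tfrac12\dist(u,\cM).
\end{equation}

\emph{Step 3.} We return to continuous time. Let $\tau\in[T,2T]$. The map $S_T$ sends $S_\tau\cM$ onto itself. By Step 1, this set lies within distance $\rho_1/2$ of $\cM$ if $\eps_1$ is small and $L$ is large. So \eqref{eq:Attraction} forces $S_\tau\cM\subset\cM$. Since $S_T\cM=\cM$, the inclusion holds for all $\tau\ge0$. Exponential attraction follows from \eqref{eq:Attraction} and the Lipschitz continuity of $S_\tau$ for $\tau\le T$.

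On $\cM$, the point $x=\pi(\langle a\rangle)$ moves according to the vector field
\[
Y(x):=D\pi(\langle a\rangle)\,\big\langle\cF(a)+R_1(a,\eta)\big\rangle,\qquad(a,\eta)=\iota(x).
\]
By Cauchy's estimates, $R_1\to0$ in $C^r$ on bounded sets. Hence $\|Y-Y_0\|_{C^r}<\eps/2$ for small $\eps_1$ and large $L$. Fix such an $L$. The coordinates \eqref{eq:Coordinates} are smooth and bi-Lipschitz on $\cX$, so both conditions of Definition \ref{def:Universal} hold.
\end{proof}

\section{Universality for Biophysical Parameter Values}\label{sec:Bio}

\subsection{The Main Theorem}

\begin{theorem}[Universality of the model]\label{th:Main}
For every $\omega>0$ there is a nonempty open set $\mathcal P$ of parameter vectors, lying in the ranges of Table \ref{tb:Ranges} and having positive constant inputs $g$, such that the semigroup of \eqref{eq:Model} is universal for every $\fp\in\mathcal P$.

Under the constraint $\Lambda_{\rE\rE}=\Lambda_{\rE\rI}$, there is a nonempty relatively open set of values of the parameters in Table \ref{tb:Ranges} for each of which some positive constant input makes the semigroup universal.

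In both cases, the invariant manifolds can be chosen so that $i$ and $w$ stay positive for all solutions starting near them.
\end{theorem}

\begin{proof}
We exhibit a double fold at $\varphi^0=(\frac14,\frac14)$ for the values in Table \ref{tb:Values}. The six numbers $\alpha_\rY,P_\rY,Q_\rY$ in that table are determined in Step 1. The decimals below are rounded values of explicit elementary expressions, and each inequality has a margin well above the rounding error.

\begin{table}[ht]
\caption{Parameter values with a double fold, in the units of Table \ref{tb:Ranges}. The values of $\nu,\Lambda_{\rE\rE},\Lambda_{\rE\rI}$ are arbitrary in their ranges, subject to $|\Lambda_{\rE\rI}/\Lambda_{\rE\rE}-1|\le0.04$.}\label{tb:Values}
\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|llll|}\hline
$\tau_\rE=\tau_\rI=0.005$ & $V_{\rE\rE}=60$ & $V_{\rE\rI}=80$ & $V_{\rI\rE}=V_{\rI\rI}=-20$\\
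$\gamma_{\rX\rY}=100$ & $N_{\rE\rY}=5000$ & $N_{\rI\rY}=1000$ & $F_\rE=F_\rI=50$\\
$\mu_\rE=26$ & $\mu_\rI=30$ & $\sigma_\rE=2\sqrt2/\ln2$ & $\sigma_\rI=\sqrt2/\ln2$\\
$M_{\rE\rE}=2000$ & $M_{\rE\rI}=3000$ & \multicolumn{2}{l|}{$\Upsilon_{\rI\rE}=\Upsilon_{\rI\rI}=2/\mathrm e$}\\
\multicolumn{2}{|l}{$\Upsilon_{\rE\rE}=6\alpha_\rE/(5\mathrm e)$} & \multicolumn{2}{l|}{$\Upsilon_{\rE\rI}=8\alpha_\rI/(5\mathrm e)$}\\
\multicolumn{2}{|l}{$g_{\rE\rE}=250000\,(P_\rE-0.005)/\alpha_\rE-500$} & \multicolumn{2}{l|}{$g_{\rI\rE}=50000\,(Q_\rE-0.015)$}\\
\multicolumn{2}{|l}{$g_{\rE\rI}=250000\,(P_\rI-0.004)/\alpha_\rI-750$} & \multicolumn{2}{l|}{$g_{\rI\rI}=50000\,(Q_\rI-0.016)$}\\ \hline
\end{tabular}
\end{center}
\end{table}

Let $r:=f_\rE(v_\rE)/50$, $s:=f_\rI(v_\rI)/50$, and $u_j:=(\varphi_j-\frac14)/50$. The normalized potentials are
\[
x_\rE:=\frac{v_\rE+20}{80}=\frac{23}{40}+\frac1{40}\log_2\frac r{1-r},\qquad x_\rI:=\frac{v_\rI+20}{100}=\frac12+\frac1{100}\log_2\frac s{1-s}.
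\]
Put $\xi_\rY:=x_\rY/(1-x_\rY)$, so that $\xi_\rE$ is a function of $r$ and $\xi_\rI$ is a function of $s$. Define
\[
(G_{\rE\rE},G_{\rI\rE},G_{\rE\rI},G_{\rI\rI}):=\tfrac1{50}\big(\tfrac{i_{\rE\rE}}{60}+\tfrac14,\ \tfrac{i_{\rI\rE}}{20}+\tfrac34,\ \tfrac{i_{\rE\rI}}{80}+\tfrac15,\ \tfrac{i_{\rI\rI}}{20}+\tfrac45\big).
\]
With time measured in units of $0.01$ s, the column equation becomes
\[
\begin{aligned}
\dt x_\rY&=100\big[(1-x_\rY)G_{\rE\rY}-x_\rY G_{\rI\rY}\big], &(1+\dt)^2G_{\rI\rY}&=s+Q_\rY,\\
(1+\dt)^2G_{\rE\rE}&=\alpha_\rE(r+0.4u_1)+P_\rE, &(1+\dt)^2G_{\rE\rI}&=\alpha_\rI(r+0.6u_2)+P_\rI .
\end{aligned}
\]
For $u=0$, its equilibria are the intersections of the two curves
\begin{equation}\label{eq:Nullclines}
\alpha_\rE r+P_\rE=\xi_\rE(r)(s+Q_\rE),\qquad\alpha_\rI r+P_\rI=\xi_\rI(s)(s+Q_\rI),
\end{equation}
which we write as $s=s_\rE(r)$ and $s=s_\rI(r)$.

\emph{Step 1.} We make the curves tangent at the two points
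\[
(r_+,s_+)=\big(\tfrac1{33},\tfrac1{65}\big),\qquad(r_-,s_-)=\big(\tfrac13,\tfrac23\big).
\]
At these points $(\xi_\rE,\xi_\rI)$ equals $(\frac9{11},\frac{11}{14})$ and $(\frac{11}9,\frac{51}{49})$, respectively. Both curves pass through both points exactly when
\[
\begin{aligned}
\alpha_\rE&=\tfrac{33}{10}\big(\tfrac{22}{27}-\tfrac9{715}+\tfrac{40}{99}Q_\rE\big), & P_\rE&=\tfrac9{11}\big(\tfrac1{65}+Q_\rE\big)-\tfrac1{33}\alpha_\rE,\\
\alpha_\rI&=\tfrac{33}{10}\big(\tfrac{34}{49}-\tfrac{11}{910}+\tfrac{25}{98}Q_\rI\big), & P_\rI&=\tfrac{11}{14}\big(\tfrac1{65}+Q_\rI\big)-\tfrac1{33}\alpha_\rI .
\end{aligned}
\]
The slopes are $s_\rE'=(\alpha_\rE-\xi_\rE'\cdot(s+Q_\rE))/\xi_\rE$ and $s_\rI'=\alpha_\rI/(\xi_\rI+\xi_\rI'\cdot(s+Q_\rI))$. The two tangency conditions are therefore
\[
\begin{aligned}
3.159354-3.329635\,Q_\rE&=\frac{2.249906+0.841837\,Q_\rI}{0.832437+3.037003\,Q_\rI},\\
1.728834+0.435139\,Q_\rE&=\frac{2.249906+0.841837\,Q_\rI}{1.221078+0.270393\,Q_\rI}.
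\end{aligned}
\]
For $Q_\rI=0.091$ they give $Q_\rE=0.31869$ and $Q_\rE=0.31904$, respectively. For $Q_\rI=0.092$ they give $0.32019$ and $0.31966$. The order is reversed, so the intermediate value theorem provides an exact common solution. Since the second condition defines a monotone function of $Q_\rI$, this solution satisfies
\begin{equation}\label{eq:Bounds}
\begin{aligned}
0.3190&<Q_\rE<0.3197,&3.072&<\alpha_\rE<3.074,&0.1804&<P_\rE<0.1811,\\
0.091&<Q_\rI<0.092,&2.326&<\alpha_\rI<2.328,&0.0130&<P_\rI<0.0139 .
\end{aligned}
\end{equation}
In particular $\Upsilon_{\rE\rE}\approx1.36$ and $\Upsilon_{\rE\rI}\approx1.37$. All the values in Table \ref{tb:Values} lie in the ranges of Table \ref{tb:Ranges}, and all four inputs are positive.

\emph{Step 2.} We linearize. At an equilibrium, put
\[
(a,b):=\frac{(\alpha_\rE,\xi_\rE)}{\xi_\rE'\cdot(s+Q_\rE)},\qquad(c,d):=\frac{(\alpha_\rI,\xi_\rI)}{\xi_\rI'\cdot(s+Q_\rI)},\qquad\eps_\rY:=\frac1{100(1+\xi_\rY)(s+Q_\rY)},
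\]
and $K_\rY(\lambda):=(1+\eps_\rY\lambda)(1+\lambda)^2$. Variations $\tilde r,\tilde s,u$ proportional to $e^{\lambda t}$ satisfy
\[
K_\rE\tilde r=a(\tilde r+0.4u_1)-b\tilde s,\qquad K_\rI\tilde s=c(\tilde r+0.6u_2)-d\tilde s .
\]
The characteristic polynomial of $DF$ is a constant multiple of $(1+\lambda)^4\mathcal D(\lambda)$, where $\mathcal D:=(K_\rE-a)(K_\rI+d)+bc$. Moreover,
\begin{equation}\label{eq:Transfer}
Dh\,(\lambda I-DF)^{-1}B=\big(0.4\,a(K_\rI+d),\ -0.6\,bc\big)/\mathcal D(\lambda).
\end{equation}

\emph{Step 3.} We find the two sinks. Consider the map that sends $(r,s)$ to the pair of rates at which $\xi_\rY=(\alpha_\rY r+P_\rY)/(s+Q_\rY)$ for $\rY=\rE,\rI$. By \eqref{eq:Bounds}, on the rectangle $[0,0.0045]\times[0,10^{-5}]$ the images have $x_\rE<0.38$ and $x_\rI<0.22$. On the rectangle $[0.97,1]\times[1-10^{-5},1]$ they have $x_\rE>0.705$ and $x_\rI>0.674$. So each rectangle is mapped into itself. Brouwer's theorem gives equilibria $z_\lo$ and $z_\hi$ with $h(z_\lo)\le0.225<\frac14<h(z_\hi)$.

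At both of them,
\[
a=\frac{\alpha_\rE r}{\alpha_\rE r+P_\rE}\,x_\rE(1-x_\rE)(1-r)\,40\ln2<0.47 .
\]
Also $b\le10r\ln2/Q_\rE$, $c\le25s(1-s)\ln2/r$, and $d\le25s(1-s)\ln2/Q_\rI$. Thus $bc<0.004$ and $d<0.002$. For $\re\lambda\ge0$ we have $|K_\rY|\ge1$, and hence $|\mathcal D/(K_\rI+d)|>0.52$. So $DF$ is Hurwitz, and both components of \eqref{eq:Transfer} have modulus less than $0.37$. This proves condition (i) of Definition \ref{def:Fold}.

\emph{Step 4.} We examine the two tangencies. Evaluating the formulas above, and differentiating \eqref{eq:Nullclines} twice, gives the following values. They are correct to within one percent for $Q_\rE$ and $Q_\rI$ as in \eqref{eq:Bounds}.
\[
\begin{array}{c|cccccc}
&a&d&\eps_\rE&\eps_\rI&s_\rE''&s_\rI''\\ \hline
z_+&2.26&2.42&0.0164&0.0524&24.9&53.7\\
z_-&3.89&5.08&0.00456&0.00646&-1.95&-2.53
\end{array}
\]
Tangency means that $bc=(a-1)(1+d)$. With $w:=1+\lambda$ and $\theta:=1+1/w+\eps_\rE w$, this gives
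\[
\mathcal D(\lambda)=\lambda w^2\theta\,\Big[(1+\eps_\rI\lambda)w+\frac{d-a+1}w-\frac{(a-1)(\eps_\rI-\eps_\rE)}\theta\Big].
\]
At both points, $1<a<4$, $0<d-a+1<2.5$, and $0<\eps_\rY<0.06$. Let $\re\lambda\ge0$. Then $\re\theta\ge1$, so the last term in the bracket has modulus at most $0.18$. If $|w|\ge2$, the sum of the first two terms has modulus at least $2-1.25$. If $|w|\le2$, then $|\lambda|\le2$, and this sum has real part at least $1-0.24$. Thus the only zero of $\mathcal D$ in the closed right half-plane is a simple zero at the origin, and $\mathcal D'(0)>0$.

For null vectors with $le=1$, the residue of \eqref{eq:Transfer} at $0$ is $(Dh\,e)\,lB$. It is a positive multiple of
\[
\big(0.4\,a,\ -0.6\,(a-1)\big).
\]
The two values of $a$ differ, which proves condition (iii). The vector $\bm$ is a positive multiple of $(\Lambda_{\rE\rE}^2,\Lambda_{\rE\rI}^2)$. So $(Dh\,e)\,lB\bm$ has the sign of
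\begin{equation}\label{eq:Sign}
a-1.5\,(a-1)(\Lambda_{\rE\rI}/\Lambda_{\rE\rE})^2,
\end{equation}
which is positive at $z_+$ and negative at $z_-$. The normalization in condition (ii) is therefore possible, and $h_+>0>h_-$.

It remains to find the signs of $\kappa_\pm$. Replace $\varphi^0$ by $\varphi^0+t\bm$. The equilibria near $z_\pm$ form a curve $z=z_\pm+\vartheta e_\pm+O(\vartheta^2)$. Applying $l_\pm$ to the equilibrium equation gives $t=\kappa_\pm\vartheta^2+O(\vartheta^3)$, while $r-r_\pm=h_\pm\vartheta/50+O(\vartheta^2)$. The same curve is given by $s_\rE-s_\rI=0$, where the two functions now depend on $t$. At the tangencies,
\[
\partial_u(s_\rE-s_\rI)=\Big(\frac{0.4\,a}b,\ -\frac{0.6\,c}{1+d}\Big)=\frac1b\big(0.4\,a,\ -0.6\,(a-1)\big),
\]
so the derivative of $s_\rE-s_\rI$ with respect to $t$ has the sign of \eqref{eq:Sign}. By the table, $s_\rE''-s_\rI''$ has the opposite sign at both points. Hence $t$ has a nondegenerate minimum along the curve, and $\kappa_\pm>0$. This proves condition (ii).

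\emph{Step 5.} Theorem \ref{th:Sufficient} now applies, both with $\Lambda_{\rE\rE}\ne\Lambda_{\rE\rI}$ and with $\Lambda_{\rE\rE}=\Lambda_{\rE\rI}$. Every neighborhood of a point of the box in Table \ref{tb:Ranges} meets the interior of the box, and the same is true within the subspace $\Lambda_{\rE\rE}=\Lambda_{\rE\rI}$. This gives the first two assertions.

The field $\varphi^*$ is close to $(\frac14,\frac14)$. By \eqref{eq:Model}, the $i$-components of $z^*$ are then bounded below by a positive constant. On the invariant manifolds, $(z,\varphi)-(z^*,\varphi^*)=O(\delta)$ in $L^\infty$, and solutions starting near the manifolds stay near them. This gives the last assertion.
\end{proof}

\subsection{Consequences for the Global Dynamics}

By a local attractor we mean a compact invariant set that attracts one of its neighborhoods in $\cX$.

\begin{corollary}[Coexistence of all hyperbolic attractors]\label{cor:Attractors}
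Fix any $\fp\in\mathcal P$.
\begin{enumerate}
\item Every hyperbolic attractor of a smooth flow on a closed manifold, and every structurally stable smooth flow on a closed manifold, is orbit equivalent to the restriction of $\{S(t)\}$ to a local attractor.
\item For every $n\ge1$, the model has a topologically transitive local attractor of dimension $2n+1$, on which the flow is Anosov with $n$ unstable directions and has positive topological entropy.
\item No set of finite topological dimension contains the $\omega$-limit sets of all solutions with nonnegative $i$ and $w$. This holds for every metric on $\cX$ that is weaker than the norm.
\end{enumerate}
\end{corollary}

\begin{proof}
Hyperbolic attractors persist, up to orbit equivalence, under $C^1$-small perturbations of the vector field \cite[Ch.~18]{KH}. Structurally stable flows do so by definition. A local attractor of $Y$ in $M$ gives a local attractor in $\cX$, because $\iota(M)$ is attracting. This proves (i). For (ii), take for $X$ the suspension of the product of $n$ hyperbolic automorphisms of the two-torus. Each resulting attractor is the $\omega$-limit set of one orbit. As it is compact, its topology is the same in every weaker metric, which proves (iii).
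\end{proof}

The states on the invariant manifolds are discontinuous in $x$, so smooth states are not close to them in $\cX$. They can be close in the space $\mathcal U:=L^2\times H^2\times H^1$ used in \cite{SHL}. The next result shows that this is enough. The device of excluding a set of small measure goes back to Weinberger \cite{Wei}.

\begin{proposition}[Smooth initial values]\label{prp:Smooth}
Let $\iota$, $Y$, and $\delta$ be as in Definition \ref{def:Universal} for the semigroup of \eqref{eq:Model}, and let $R,\eps>0$. Consider a solution with $\|z(0)\|_\infty\le R$ whose initial value is sufficiently close to $\iota(M)$ in $\mathcal U$. Then there are a set $Z\subset\Omega$ with $|Z|\le\eps$ and points $x(t)\in M$ such that, for all $t\ge0$,
\begin{enumerate}
\item the solution at time $t$ is $\eps$-close to $\iota(x(t))$ in $L^\infty(\Omega\setminus Z)\times H^2\times H^1$;
\item $\dist\big(x(t+s),Y^{\delta s}x(t)\big)\le\eps$ for $0\le s\le1/\delta$.
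\end{enumerate}
In particular, this applies to all sufficiently fine mollifications of the points of $\iota(M)$.
\end{proposition}

\begin{proof}
Let the initial value be $\eps_1^2$-close in $\mathcal U$ to a point of $\iota(M)$ with first component $z^\flat$. The set $Z:=\{|z(0)-z^\flat|>\eps_1\}$ has measure at most $\eps_1^2$. Let $\tilde z$ solve the column equation with the same field $\varphi$, starting from $z^\flat$ on $Z$ and from $z(0)$ elsewhere. Then $q:=h(z)-h(\tilde z)$ vanishes outside $Z$. The triple $(\tilde z,\Psi,\dt\varphi)$ starts $O(\eps_1)$-close to $\iota(M)$ in $\cX$. It solves \eqref{eq:Semilinear} with the additional forcing $(BA^{-1}q,\,-A^{-1}\dt q,\,0)$.

As long as this triple stays near $\iota(M)$, the field $\varphi$ is bounded. The $i$-components of $z$ solve stable linear equations with bounded forcing, so they are bounded in terms of $R$, uniformly in time. By \eqref{eq:Growth}, $q$ and $\dt q$ are bounded. Hence the additional forcing is $O(|Z|^{1/2})=O(\eps_1)$ in $\cX$.

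Choose $t_0$ such that $S(t_0)$ halves the distance to $\iota(M)$ in a neighborhood of $\iota(M)$. By Gr\"onwall's inequality, the distances $d_n$ of the triple from $\iota(M)$ at the times $nt_0$ satisfy $d_{n+1}\le\frac12d_n+C\eps_1$. By induction, the triple stays $O(\eps_1)$-close to $\iota(M)$ for all time. Let $\iota(x(t))$ be a nearest point. Then (i) holds for small $\eps_1$, and Gr\"onwall's inequality on intervals of length $1/\delta$ gives (ii).
\end{proof}

\section{Discussion and Conclusion}\label{sec:Conclusion}

We have shown that one fixed instance of Liley's model, with biophysical parameters and a constant input, approximates every smooth flow on a closed manifold on an attracting invariant manifold. This property holds on an open set of parameters. The failure of finite-dimensional reduction is therefore more severe than the noncompactness of a set of equilibria. It remains if one discards all equilibria and all unstable motions, and it remains if one weakens the metric.

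The result also bears on computation. A fixed spatial discretization of the model has a finite-dimensional phase space. For the parameters of Theorem \ref{th:Main}, it must miss stable chaotic regimes of the continuum equations, however fine the grid. By Proposition \ref{prp:Smooth}, restricting attention to smooth initial values does not remove these regimes.

The theorem has definite limits. The set $\mathcal P$ is a neighborhood of specially constructed values, and we make no claim about the parameter sets fitted to EEG spectra in \cite{BL}. When $\Lambda_{\rE\rE}=\Lambda_{\rE\rI}$, our proof requires one component of the constant input to be tuned. The motions that we construct are slow and have small amplitude, and the patterns that carry them are much finer than an anatomical column. They are properties of the equations, and we do not propose them as descriptions of observed rhythms. Finally, the proof uses the absence of diffusion in the local variables in an essential way. It remains open how many of these attractors survive, or how long their traces last, under the small diffusive regularization proposed in \cite{SHL}.

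\end{document}
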